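\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BO}{\B_\Omega}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Powers of groups with Borel covering properties]{Finite powers of
topological groups with strong Borel covering properties}
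\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume the Continuum Hypothesis. For each $k\ge1$ we construct a subgroup $G$
of $\R$ such that $G^k$ satisfies $\sone(\BO,\BG)$, the strongest property in
the Scheepers Diagram for Borel covers, while $G^{k+1}$ admits a Borel map onto
the Baire space. Thus no property in this diagram is provably preserved by
squares, even for groups. This solves a problem of Scheepers and Tsaban.
We also construct subfields of $\R$ of size continuum that satisfy
$\sone(\BO,\BG)$ in all finite powers, solving a problem of Tsaban, and show
that the product of two such fields need not be Menger. Finally, we give a
Rothberger group whose square is not $o$-bounded, answering a question of
Machura and Tsaban.
\end{abstract}

\maketitle

\section{Introduction}

The group generated by a set $X$ is a countable union of continuous images of
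finite powers of $X$. The construction of groups with a prescribed covering
property therefore depends on how that property behaves under finite powers.
For open covers, the properties $\sone(\Omega,\Gamma)$, $\sone(\Omega,\Omega)$
and $\sfin(\Omega,\Omega)$ are all preserved by finite powers \cite{coc2}.
Scheepers and Tsaban asked whether any of their Borel versions is
\cite[Problem 50]{CBC}; see also \cite{OT}. Because of this question, it is
left open in \cite[Section 4]{obdd} whether the Continuum Hypothesis (CH)
yields a separable metrizable group of size $\fc$ satisfying $\sone(\BO,\BG)$.

We answer both questions. Under CH, preservation fails completely, already for
subgroups of $\R$, and the failure can first occur at any prescribed power
(Theorem~\ref{powers}). Nevertheless the desired group exists, and it can be
a field (Theorem~\ref{fields}). Both results come from one construction,
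given in Section~\ref{marks}. In Section~\ref{roth} we determine, under CH,
which of the standard covering properties of a group make its square
$o$-bounded.

An additional hypothesis is necessary for these examples, since in Laver's
model \cite{Laver} all separable metrizable Rothberger spaces are countable.
We do not address the question whether ZFC alone provides two $o$-bounded
groups whose product is not $o$-bounded.

\subsection{Selection principles for Borel covers}
All spaces are separable and metrizable. A cover of $Y$ is an
\emph{$\omega$-cover} if it consists of proper subsets of $Y$ and every finite
subset of $Y$ lies in one of them. It is a \emph{$\gamma$-cover} if it is
infinite and every point lies in all but finitely many of its members.
We write $\cO,\Omega,\Gamma$ for the classes of countable open covers,
$\omega$-covers and $\gamma$-covers, and $\B,\BO,\BG$ for the corresponding
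classes of countable Borel covers.
The property $\sone(\mathcal A,\mathcal C)$ says that from each sequence of
covers in $\mathcal A$ one can select one set per cover and obtain a cover in
$\mathcal C$. In $\sfin(\mathcal A,\mathcal C)$ one selects finitely many sets
per cover. Thus $\sone(\cO,\cO)$ is Rothberger's property and $\sfin(\cO,\cO)$
is Menger's.

These properties and their relatives form the Scheepers Diagram \cite{coc2}
and its Borel version \cite{CBC}. Each property in the Borel diagram follows
from $\sone(\BO,\BG)$, implies $\sfin(\B,\B)$, and implies its open
counterpart. Menger's property passes to closed subsets and continuous images,
and $\sfin(\B,\B)$ passes to Borel images. The Baire space $\N^\N$ has neither
property.

We use the following form of $\sone(\BO,\BG)$. A family is \emph{adequate} for
$Y$ if every finite subset of $Y$ lies in one of its members. Call $Y$ a
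\emph{Borel $\gamma$-set} if, whenever $\cU_m$ ($m\in\N$) are countable
adequate families of Borel sets, there are $U_m\in\cU_m$ such that each point
of $Y$ lies in almost all $U_m$. This property passes to Borel images.
It implies $\sone(\BO,\BG)$, because a proper subset of $Y$ cannot occur
infinitely often in such a selection.

\subsection{$o$-bounded groups}
A topological group $G$ is \emph{$o$-bounded}, or Menger-bounded, if for all
neighborhoods $U_n$ ($n\in\N$) of the identity there are finite sets $F_n$
with $G=\bigcup_nF_nU_n$. Every Menger group is $o$-bounded.

\subsubsection*{Notation}
We count $0$ as a natural number. ``Almost all'' means all but finitely many.
For sequences, $x=^*y$ means that $x(n)=y(n)$ for almost all $n$; we then call
$y$ a \emph{finite modification} of $x$. The supremum norm on $\Z^d$ is denoted
$\|\cdot\|$. Matrices act on sequences termwise: $(Bx)(n)=Bx(n)$.

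\section{Marks that no projection detects}\label{marks}

Uncountable Borel $\gamma$-sets were constructed under CH by Brendle and by
Miller; see \cite{CBC,Miller}. As in that work, we treat Borel covers by
genericity inside perfect sets, followed by a fusion in the manner of Galvin
and Miller \cite{GM}. We add two features. Our perfect sets keep distinct
points mutually generic, which controls all finite powers at once. They also
leave some coordinates free, as in Silver forcing. At these coordinates we
write marks that code an arbitrary real, but that no linear map of lower rank
can detect. The use of kernels of $k\times(k+1)$ matrices to separate
consecutive powers of a group is due to Machura, Shelah and Tsaban \cite{MST}.

Fix $d\ge2$, and let $e=(1,0,\dots,0)\in\Z^d$. The vectors $2e$ and $3e$ are
called \emph{marks}. Put
\[
\Sigma_n=\{v\in\Z^d:\|v\|\le n+3\},\qquad P=\prod_{n\in\N}\Sigma_n .
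\]
In this section, finite modifications are taken within $P$.
A point of $P$ is \emph{quiet} if only finitely many of its terms are marks.
If $x$ is not quiet, list its marks in order of appearance, and let
$\Phi(x)\in\{0,1\}^\N$ result from writing $0$ for $2e$ and $1$ for $3e$.
The map $\Phi$ is continuous on its domain, a $G_\delta$ subset of $P$.
Let $\I$ be the set of binary sequences that are not eventually constant.
It is homeomorphic to the Baire space.

A Borel map $\varphi$ from $P^r$ ($r\ge0$) to a Polish space is \emph{blind} if
there are integer $(d-1)\times d$ matrices $B_1,\dots,B_r$ such that
$\varphi(x_1,\dots,x_r)$ depends only on $(B_1x_1,\dots,B_rx_r)$.
For $X\subseteq P$, let $X^{(r)}$ be the set of $r$-tuples from $X$ in which no
entry is a finite modification of another.

\begin{thm}\label{main}
Assume CH. There are sets $X_0,X_1\subseteq P$, closed under finite
modifications, with the following properties.
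\begin{enumerate}
\item No point of $X_0\cap X_1$ is quiet, and $\Phi[X_0\cap X_1]=\I$.
\item If $x,y\in X_0\cup X_1$, and $x(n)$ and $y(n)$ have the same first
coordinate for all $n$, then $x=^*y$.
\item If $c\in\{0,1\}$ and $\varphi_j$ ($j\in\N$) are blind maps from $P^{r_j}$
to one Polish space, then $\bigcup_j\varphi_j[X_c^{(r_j)}]$ is a Borel
$\gamma$-set.
\end{enumerate}
\end{thm}

\begin{proof}
Every Polish space is Borel isomorphic to a Borel subset of $\R$, so in (3) it
suffices to consider maps into $\R$.

For a nonempty finite interval $I\subseteq\N$ write $I^-=I\setminus\{\min I\}$.
A \emph{block} is a pair $(I,W)$, where $W\subseteq\prod_{n\in I^-}\Sigma_n$
and no element of $W$ contains a mark. The elements of $W$ are the \emph{words}
of the block. A \emph{system} is a sequence $\bs=(I_n,W_n)_{n\in\N}$ of blocks
whose intervals are consecutive, and such that $|W_n|\to\infty$.
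A point $x\in P$ \emph{follows} $\bs$ if $x\rest I_n^-\in W_n$ for almost all
$n$. Two followers $x,y$ are \emph{separated} if
$x\rest I_n^-\ne y\rest I_n^-$ for almost all $n$.
Both notions are invariant under finite modifications.

A block $(J,V)$ \emph{refines} $\bs$ if $J$ is a union of intervals of $\bs$
and, whenever $I_n\subseteq J$, restriction to $I_n^-$ maps $V$ injectively
into $W_n$. Write $\bt\le\bs$ if almost all blocks of the system $\bt$ refine
$\bs$. This relation is reflexive and transitive. If $\bt\le\bs$, then
followers of $\bt$ follow $\bs$, and separated followers of $\bt$ are separated
followers of $\bs$.

\begin{lem}\label{limit}
Every sequence $\bs^0\ge\bs^1\ge\cdots$ of systems has a lower bound.
\end{lem}

\begin{proof}
Choose $p_0<p_1<\cdots$ such that $p_l$ is the first point of a block of
$\bs^l$, and every block of $\bs^l$ from $p_l$ on has at least $l$ words and
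refines $\bs^0,\dots,\bs^l$. Then $p_{l+1}$ is also the first point of a block
of $\bs^l$. The blocks of $\bs^l$ lying in $[p_l,p_{l+1})$, taken for all $l$,
form a lower bound.
\end{proof}

The next lemma treats one sequence of covers. It uses only countably many
points to find a selection that works for all tuples of quiet, pairwise
separated followers of a smaller system.

\begin{lem}\label{step}
Let $\bs$ be a system, let $\psi_j\colon P^{r_j}\to\R$ ($j\in\N$) be Borel
maps, and let $\cU_m$ ($m\in\N$) be countable families of Borel subsets of
$\R$. There are points $z_i\in P$ ($i\in\N$) without marks, and consecutive
intervals $J_m$ ($m\in\N$), with the following properties.
\begin{enumerate}
\item[(a)] Each set $V_m=\{z_i\rest J_m^-:i\le2m\}$ has $2m+1$ elements, and
the system $\bt=(J_m,V_m)_{m\in\N}$ satisfies $\bt\le\bs$.
\item[(b)] Let $Z$ be the set of finite modifications of the points $z_i$.
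Suppose that each $\cU_m$ is adequate for $\bigcup_j\psi_j[Z^{(r_j)}]$.
Then there are $U_m\in\cU_m$ such that, for each $j$ and each $r_j$-tuple
$\vec x$ of quiet, pairwise separated followers of $\bt$, we have
$\psi_j(\vec x)\in U_m$ for almost all $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bs=(I_n,W_n)_{n\in\N}$ and $q_n=\min I_n$.

\emph{The spaces $T_r$.}
Let $T_r$ be the set of $r$-tuples of quiet, pairwise separated followers of
$\bs$. Let $R_{r,n}$ be the finite set of $r$-tuples from
$\prod_{l\in I_n}\Sigma_l$ that contain no marks and whose entries restrict on
$I_n^-$ to distinct words in $W_n$. Thus $\vec x\in T_r$ if and only if
$\vec x\rest I_n\in R_{r,n}$ for almost all $n$.

Suppose that $|W_{n'}|\ge r$ for all $n'\ge n$. For
$u\in(\prod_{l<q_n}\Sigma_l)^r$ put
\[
[u]=\{\vec x\in P^r:\vec x\rest q_n=u,\text{ and }
\vec x\rest I_{n'}\in R_{r,n'}\text{ for all }n'\ge n\}.
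\]
Each $[u]$ is a product of nonempty finite sets, and any two sets of this form
are disjoint or nested. They form a countable base for a locally compact
topology on $T_r$, finer than the one inherited from $P^r$. We use this
topology. For $\vec x\in T_r$, the sets $[\vec x\rest q_n]$ with $n$ large form
a decreasing neighborhood base at $\vec x$.

Borel sets have the Baire property. Hence there are dense open sets
$D_{r,0}\supseteq D_{r,1}\supseteq\cdots$ in $T_r$, with intersection $D_r$,
and open sets $O_{j,U}\subseteq T_{r_j}$, such that
\begin{equation}\label{baire}
\psi_j^{-1}[U]\cap D_{r_j}=O_{j,U}\cap D_{r_j}
\qquad\Bigl(j\in\N,\ U\in\bigcup_m\cU_m\Bigr).
\end{equation}

\emph{The points $z_i$.}
Let $\cZ$ be the compact space of all sequences $(z_i)_{i\in\N}$ of points of
$P$ without marks such that, for each $n$, the restrictions $z_i\rest I_n^-$
with $i<|W_n|$ are distinct words in $W_n$.

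Take distinct $i_1,\dots,i_r$, a number $n$ such that
$|W_{n'}|>\max\{i_1,\dots,i_r\}$ for all $n'\ge n$, and
$u\in(\prod_{l<q_n}\Sigma_l)^r$. Define a map $\cZ\to[u]$ by replacing the
first $q_n$ terms of $(z_{i_1},\dots,z_{i_r})$ with $u$.
The space $\cZ$ is a product, with one factor for each block and one for the
coordinates below $q_0$. For $n'\ge n$, our map sends the factor of $I_{n'}$
continuously onto the finite set $R_{r,n'}$. The map is therefore a continuous
open surjection, and the preimage of $D_r$ is comeager in $\cZ$.

There are countably many such maps. Choose $(z_i)_{i\in\N}\in\cZ$ in all of
these preimages. Then
\begin{equation}\label{generic}
Z^{(r)}\subseteq D_r\qquad\text{for all }r.
\end{equation}

\emph{The intervals $J_m$.}
We choose $a_0<a_1<\cdots$ among the numbers $q_n$, so that every block of
$\bs$ from $a_m$ on has more than $2m$ words. Suppose that $a_m$ has been
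chosen. Let $E_{m,r}$ be the set of all $(y_1,\dots,y_r)\in P^r$ for which
there are distinct $i_1,\dots,i_r\le2m$ with
\[
y_l(n)=z_{i_l}(n)\qquad(1\le l\le r,\ n>a_m).
\]
This is a finite subset of $Z^{(r)}$, and it is empty for $r>2m+1$.
If some member of $\cU_m$ contains the finite set
$\bigcup_{j\le m}\psi_j[E_{m,r_j}]$, let $U_m$ be such a member. Otherwise
leave $U_m$ undefined.

By \eqref{generic}, $E_{m,r}\subseteq D_{r,m}$. If $U_m$ is defined, then
\eqref{baire} and \eqref{generic} give $E_{m,r_j}\subseteq O_{j,U_m}$ for
$j\le m$. So we can choose $a_{m+1}$ large enough that
\begin{align}
[\vec y\rest a_{m+1}]&\subseteq D_{r,m}
 &&(r\le2m+1,\ \vec y\in E_{m,r}),\label{one}\\
[\vec y\rest a_{m+1}]&\subseteq O_{j,U_m}
 &&(j\le m,\ \vec y\in E_{m,r_j},\text{ if $U_m$ is defined}).\label{two}
\end{align}
Put $J_m=[a_m,a_{m+1})$. On each block of $\bs$ inside $J_m$, the points
$z_0,\dots,z_{2m}$ have distinct words. This proves (a).

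Under the hypothesis of (b), every $U_m$ is defined. Let $r=r_j$ and let
$\vec x$ be as in (b). As $\bt\le\bs$, we have $\vec x\in T_r$.
For large $m$, the entries of $\vec x$ agree on $J_m^-$ with distinct points
among $z_0,\dots,z_{2m}$. Hence there is $\vec y\in E_{m,r}$ with
$\vec y\rest a_{m+1}=\vec x\rest a_{m+1}$. For large $m$ we also have
$\vec x\in[\vec x\rest a_{m+1}]$.
By \eqref{one}, $\vec x\in D_{r,m}$ for almost all $m$, and so $\vec x\in D_r$.
By \eqref{two}, $\vec x\in O_{j,U_m}$ for almost all $m$.
For these $m$, \eqref{baire} gives $\psi_j(\vec x)\in U_m$.
\end{proof}

We can now build $X_0$ and $X_1$. A \emph{task} consists of a number
$c\in\{0,1\}$, a sequence of blind maps $\varphi_j\colon P^{r_j}\to\R$, and a
sequence of countable families $\cU_m$ of Borel subsets of $\R$.
By CH, enumerate all tasks in type $\omega_1$, and write
$\I=\{b_\alpha:\alpha<\omega_1\}$.

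We define a decreasing sequence of systems $\bs_\alpha$ ($\alpha<\omega_1$).
Let $\bs_0=(I_n,W_n)_{n\in\N}$, where $|I_n|=n+1$ and $W_n=\{0,e\}^{I_n^-}$.
At limit stages use Lemma~\ref{limit}.

At stage $\alpha$, let $(c,(\varphi_j),(\cU_m))$ be the $\alpha$th task, and
let $C_\alpha$ be the countable set of points put into $X_c$ at earlier stages.
Consider all maps obtained from some $\varphi_j$ by fixing some of its
arguments (possibly none, possibly all) to be points of $C_\alpha$, no one of
which is a finite modification of another. Enumerate these maps as
$\psi_0,\psi_1,\dots$. Apply Lemma~\ref{step} to $\bs_\alpha$, these maps and
the families $\cU_m$. We obtain points $z_i^\alpha$ and a system
$\bt_\alpha=(J_m,V_m)_{m\in\N}\le\bs_\alpha$.

Define $x_\alpha\in P$ to be $0$ below $\min J_0$, and set
\[
x_\alpha(\min J_m)=(2+b_\alpha(m))e,\qquad
x_\alpha\rest J_m^-=z_m^\alpha\rest J_m^- .
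\]
Then $\Phi(x_\alpha)=b_\alpha$. Let
\[
\bs_{\alpha+1}=\bigl(J_m,\{z_i^\alpha\rest J_m^-:m<i\le2m\}\bigr)_{m\in\N},
\]
so that $\bs_{\alpha+1}\le\bt_\alpha$.
Call $x_\alpha,z_0^\alpha,z_1^\alpha,\dots$ the \emph{generators} of stage
$\alpha$. Put all finite modifications of the points $z_i^\alpha$ into $X_c$,
and all finite modifications of $x_\alpha$ into both $X_0$ and $X_1$.
This finishes stage $\alpha$.

\begin{lem}\label{sep}
The generators of all stages $\beta\ge\alpha$ are pairwise separated followers
of $\bt_\alpha$.
\end{lem}

\begin{proof}
Fix $\beta\ge\alpha$ and consider the $m$th block of $\bt_\beta$, whose words
are indexed by $0,\dots,2m$. For large $m$, the point $z_i^\beta$ uses the word
of index $i<m$, and $x_\beta$ uses the word of index $m$. A generator of a
later stage follows $\bs_{\beta+1}$, so for large $m$ it uses a word of index
greater than $m$. Thus the generators of stage $\beta$ are separated in
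$\bt_\beta$ from each other and from all later generators.
It remains to note that $\bt_\beta\le\bt_\alpha$.
\end{proof}

In particular, any two generators are separated followers of $\bs_0$.
The words of $\bs_0$ take values in $\{0,e\}$, so the first coordinates of two
generators differ infinitely often. This proves (2). It also shows that
$X_0\cap X_1$ consists exactly of the finite modifications of the points
$x_\alpha$. If $x=^*x_\alpha$, then $\Phi(x)$ and $b_\alpha$ have a common
tail, so $\Phi(x)\in\I$. This proves (1).

To prove (3), let $Y=\bigcup_j\varphi_j[X_c^{(r_j)}]$, and let $\cU_m$
($m\in\N$) be countable families of Borel subsets of $\R$, each adequate for
$Y$. Let $\alpha$ be the stage at which this task was treated.
The set $Z$ of that stage lies in $X_c$, and none of its points is a finite
modification of a point of $C_\alpha$. Hence each map $\psi_i$ of that stage,
with $r$ arguments say, sends $Z^{(r)}$ into $Y$. So Lemma~\ref{step}(b)
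provides sets $U_m\in\cU_m$.

Consider a point $y=\varphi_j(y_1,\dots,y_{r_j})$ with
$(y_1,\dots,y_{r_j})\in X_c^{(r_j)}$. By Lemma~\ref{sep}, the entries outside
$C_\alpha$ are pairwise separated followers of $\bt_\alpha$. They need not be
quiet, and here we use blindness.

Let $B_1,\dots,B_{r_j}$ witness that $\varphi_j$ is blind, and let
$y_l\notin C_\alpha$. The kernel of $B_l$ in $\Z^d$ is infinite, so it contains
a vector $v$ such that neither $2e+v$ nor $3e+v$ is a mark. Define $y_l'$ by
adding $v$ to every mark $y_l(n)$ with $n\ge\|v\|$. Then $y_l'\in P$, the point
$y_l'$ is quiet, and $B_ly_l'=B_ly_l$. Words contain no marks, so $y_l'$ and
$y_l$ use the same word on almost all blocks of $\bt_\alpha$.

Thus the points $y_l'$ are quiet, pairwise separated followers of $\bt_\alpha$.
Moreover, $y$ is the value at these points of the map $\psi_i$ obtained from
$\varphi_j$ by fixing the entries that lie in $C_\alpha$.
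By Lemma~\ref{step}(b), $y\in U_m$ for almost all $m$.
\end{proof}

For a single projection, the restriction to the tuples in $X_c^{(r)}$ can be
dropped.

\begin{cor}\label{proj}
In the setting of Theorem~\ref{main}, let $B$ be an integer $(d-1)\times d$
matrix, and put $Y=\{Bx:x\in X_c\}$ and $K=\{Bx:x\in P\}$.
If $g_j$ ($j\in\N$) are Borel maps from $K^{r_j}$ to one Polish space, then
$\bigcup_jg_j[Y^{r_j}]$ is a Borel $\gamma$-set.
\end{cor}

\begin{proof}
Fix $r$. Take $s\le r$, a function
$\sigma\colon\{1,\dots,r\}\to\{1,\dots,s\}$, and finite initial segments
$u_1,\dots,u_r$ of points of $P$. Define $h\colon P^s\to K^r$ by
$h(y_1,\dots,y_s)=(Bw_1,\dots,Bw_r)$, where $w_l$ is $y_{\sigma(l)}$ with its
initial segment overwritten by $u_l$. The map $h$ is blind, and
$h[X_c^{(s)}]\subseteq Y^r$ because $X_c$ is closed under finite modifications.

There are countably many such maps $h$. Their images cover $Y^r$: given an
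$r$-tuple from $X_c$, choose one representative from each $=^*$-class that
occurs in it. Apply Theorem~\ref{main}(3) to all compositions $g_j\circ h$.
\end{proof}

\section{Groups satisfying $\sone(\BO,\BG)$}

Luzin and Sierpi\'nski sets show that $\sone(\B,\B)$ and $\sone(\BG,\BG)$ are
not provably preserved by finite powers \cite{CBC}. The cases left open in
\cite{CBC} are $\sone(\BO,\BG)$, $\sone(\BO,\BO)$ and $\sfin(\BO,\BO)$.
One example settles all three.

\begin{thm}\label{powers}
Assume CH, and let $k\ge1$. There is a subgroup $G$ of $\R$ such that $G^k$
satisfies $\sone(\BO,\BG)$, and some Borel map sends $G^{k+1}$ onto the Baire
space.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} with $d=k+1$. Each point of $X_0$ is a $(k+1)$-tuple
of elements of $\Z^\N$. Let $H$ be the subgroup of $\Z^\N$ generated by all
entries of these tuples and all finitely supported sequences.
We regard $H^m$ as a subgroup of $(\Z^m)^\N$.

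We have $X_0\subseteq H^{k+1}$. Take the map that agrees with $\Phi$ on the
Borel set $\Phi^{-1}[\I]$ and has a constant value in $\I$ elsewhere.
By Theorem~\ref{main}(1), it sends $H^{k+1}$ onto $\I$.

The elements of $H^k$ are exactly the sums
\[
t+B_1y_1+\dots+B_ry_r,
\]
where $t\in(\Z^k)^\N$ is finitely supported, the $B_l$ are integer
$k\times(k+1)$ matrices, and $y_1,\dots,y_r\in X_0$.
If $y=^*y'$, then $By+B'y'$ differs from $(B+B')y$ by a finitely supported
sequence. So we may require that $(y_1,\dots,y_r)\in X_0^{(r)}$.
Each of the countably many choices of $t,B_1,\dots,B_r$ defines a blind map.
By Theorem~\ref{main}(3), $H^k$ is a Borel $\gamma$-set.

It remains to move $H$ into $\R$. It lies in the $\sigma$-compact group
\[
L=\{x\in\Z^\N:\text{for some $N$, }|x(n)|\le N(n+1)\text{ for all }n\}.
\]
Choose recursively rationally independent numbers $0<\epsilon_n<2^{-n}$ such
that $\epsilon_n<2^{-n}n^{-2}\delta_i$ for $1\le i<n$. Here $\delta_i>0$ is the
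least absolute value of a nontrivial combination of
$\epsilon_0,\dots,\epsilon_i$ with integer coefficients in $[-i^2,i^2]$.
Define a homomorphism $\theta\colon L\to\R$ by
$\theta(x)=\sum_nx(n)\epsilon_n$.

If $x\ne0$ and $i$ is large, then $|x(n)|\le i^2$ for $n\le i$ and
$|x(n)|\le n^2$ for $n>i$, and so
\[
|\theta(x)|\ge\delta_i-\sum_{n>i}2^{-n}\delta_i>0 .
\]
Thus $\theta$ is injective. For each $N$ it is continuous on the compact set of
sequences bounded by $N(n+1)$, so it is a Borel isomorphism of $L$ onto its
image. The group $G=\theta[H]$ is as required.
\end{proof}

\begin{cor}
Assume CH. For each $k\ge1$ there is a subgroup of $\R$ whose $k$th power has
every property in the Borel Scheepers Diagram, and whose $(k+1)$st power has
none of them. In particular, none of $\sone(\BO,\BG)$, $\sone(\BO,\BO)$ and
$\sfin(\BO,\BO)$ is preserved by squares.\qed
\end{cor}

\begin{rem}
The failure is specific to Borel covers. The group $G$ of
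Theorem~\ref{powers} is a projection of $G^k$, so it satisfies
$\sone(\Omega,\Gamma)$, and hence so do all its finite powers \cite{coc2}.
In Laver's model, $\sone(\BO,\BG)$ and $\sone(\BO,\BO)$ hold only for countable
spaces. Their preservation by finite powers is therefore independent of ZFC.
\end{rem}

It is shown in \cite[Section 4]{obdd} that a subset of the Cantor group with
$\sone(\BO,\BG)$ in all finite powers generates a group with the same property.
We now obtain such sets of size $\fc$ from CH, and solve the problem posed
there. The second assertion below strengthens a theorem of Miller, Tsaban and
Zdomskyy \cite{MTZ}, who obtained from CH two sets of reals satisfying
$\sone(\Omega,\Gamma)$ whose product is not Menger. The use of an independent
Cantor set follows the observation of Pol and Zdomskyy recorded in \cite{obdd}.

\begin{thm}\label{fields}
Assume CH. There are subfields $F_0,F_1$ of $\R$, of cardinality $\fc$, such
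that:
\begin{enumerate}
\item all finite powers of $F_0$ and of $F_1$ satisfy $\sone(\BO,\BG)$;
\item $F_0\times F_1$ is not Menger.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} with $d=3$. Let $B_0(t,a,b)=(t,a)$ and
$B_1(t,a,b)=(t,b)$, and put $Y_c=\{B_cx:x\in X_c\}$.
By Theorem~\ref{main}(1) and (2), $|Y_c|=\fc$.
Both matrices map $P$ onto the same set $K$, which is homeomorphic to the
Cantor set. There is a Cantor set in $\R$ that is algebraically independent
over $\Q$ \cite{Myc}. Identify $K$ with such a set, and let $F_c=\Q(Y_c)$.

Fix $m$. An $m$-tuple of rational functions over $\Q$ in $r$ variables, set
equal to $0$ where undefined, is a Borel map from $K^r$ to $\R^m$.
The set $F_c^m$ is the union of the images of the sets $Y_c^r$ under these
countably many maps. Corollary~\ref{proj} gives (1).

By algebraic independence, $F_c\cap K=Y_c$. So $Y_0\times Y_1$ is closed in
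$F_0\times F_1$. Let $E$ be the closed subset of $Y_0\times Y_1$ consisting of
the pairs of sequences whose first coordinates agree at every $n$.

Suppose that $(B_0x,B_1x')\in E$, where $x\in X_0$ and $x'\in X_1$.
By Theorem~\ref{main}(2), $x=^*x'$. The unique $w\in P$ with $B_0w=B_0x$ and
$B_1w=B_1x'$ is a finite modification of both $x$ and $x'$, so
$w\in X_0\cap X_1$. Conversely, each $w\in X_0\cap X_1$ gives a point
$(B_0w,B_1w)$ of $E$. Thus $E$ is homeomorphic to $X_0\cap X_1$, which $\Phi$
maps continuously onto $\I$. Hence $E$ is not Menger, and (2) follows.
\end{proof}

\begin{rem}
Even for groups that do not embed in $\R$, ``not Menger'' cannot be improved
here to ``not $o$-bounded''. By a result of \cite{coc11}, the product of a
group satisfying $\sone(\Omega,\Gamma)$ with an $o$-bounded group is
$o$-bounded.
\end{rem}

\begin{prob}
Does the existence of an uncountable set of reals satisfying $\sone(\BO,\BG)$
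imply the existence of an uncountable subgroup of $\R$ with this property?
\end{prob}

\section{Rothberger groups whose powers are not $o$-bounded}\label{roth}

Under $\mathsf{cov}(\mathcal M)=\fc$, there are two groups satisfying
$\sone(\BO,\BO)$ whose product is not $o$-bounded \cite{obdd}. For a single
group, Machura, Shelah and Tsaban \cite{MST} obtained from a portion of CH, for
each $k$, a subgroup of $\Z^\N$ whose $k$th power is $o$-bounded and whose
$(k+1)$st power is not. Machura and Tsaban \cite{MT} asked whether every
Rothberger-bounded subgroup of $\Z^\N$ is Scheepers-bounded. The first of these
two properties follows from Rothberger's, and the second is equivalent to
$o$-boundedness of all finite powers \cite{coc11}. Combining the kernels of
\cite{MST} with the usual argument for Luzin sets, we obtain a negative answer.

\begin{thm}\label{rothberger}
Assume CH, and let $k\ge1$. There is a subgroup $G$ of $\Z^\N$ such that $G^k$
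satisfies $\sone(\B,\B)$ and $G^{k+1}$ is not $o$-bounded.
\end{thm}

\begin{proof}
Write $\N^\N=\{f_\alpha:\alpha<\omega_1\}$, and put
\[
P_\alpha=\prod_{n\in\N}\{v\in\Z^{k+1}:\|v\|>f_\alpha(n)\}.
\]
For an integer $k\times(k+1)$ matrix $B$, let $L_B$ be the Polish group
$(B\Z^{k+1})^\N$. Every nonempty fiber of $B$ on $\Z^{k+1}$ is infinite, so
$x\mapsto Bx$ is a continuous open surjection from $P_\alpha$ onto $L_B$.

Choose recursively an increasing chain of countable elementary submodels
$N_\alpha$ of $H(\omega_2)$ and points $x_\alpha\in P_\alpha$, as follows.
The model $N_\alpha$ contains $f_\alpha$ and all $x_\beta$ with $\beta<\alpha$.
The point $x_\alpha$ avoids every meager subset of $P_\alpha$ that belongs to
$N_\alpha$. Then $Bx_\alpha$ avoids every meager subset of $L_B$ that belongs
to $N_\alpha$. Since Borel sets are coded by elements of $\N^\N$, every Borel
subset of a finite product of the groups $L_B$ belongs to some $N_\alpha$.

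Let $G$ be generated by the finitely supported sequences and the $k+1$ entries
of all points $x_\alpha$. To see that $G^{k+1}$ is not $o$-bounded, consider
the neighborhoods $U_n=\{x\in G^{k+1}:x(n)=0\}$. Given finite sets
$F_n\subseteq G^{k+1}$, choose $\alpha$ such that $f_\alpha(n)\ge\|a(n)\|$ for
all $n$ and all $a\in F_n$. Then $x_\alpha\notin\bigcup_n(F_n+U_n)$.

For a sequence $\vec B=(B_1,\dots,B_r)$ of integer $k\times(k+1)$ matrices, let
$L_{\vec B}=L_{B_1}\times\dots\times L_{B_r}$. For a finite set
$E\subseteq\omega_1$, let $Y(\vec B,E)$ consist of all finite modifications, in
$L_{\vec B}$, of the tuples
\begin{equation}\label{tuple}
(B_1x_{\alpha_1},\dots,B_rx_{\alpha_r}),\qquad
\alpha_1,\dots,\alpha_r\in\omega_1\setminus E\text{ distinct}.
\end{equation}

\begin{lem}
Each set $Y(\vec B,E)$ satisfies $\sone(\B,\B)$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$ the set is a singleton. Let $r\ge1$ and
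$Y=Y(\vec B,E)$.

We first observe that for each meager $M\subseteq L_{\vec B}$ there is
$\beta<\omega_1$ such that, whenever all $\alpha_l\ge\beta$, no finite
modification of \eqref{tuple} lies in $M$. We may assume that $M$ is Borel and
closed under finite modifications. Take $\beta$ with $M\in N_\beta$, and
reorder the factors so that $\alpha_1<\dots<\alpha_r$. By the Kuratowski--Ulam
Theorem, the set of points of $L_{B_1}$ at which the section of $M$ is
nonmeager is meager. This set belongs to $N_{\alpha_1}$. So the section at
$B_1x_{\alpha_1}$ is meager, and it belongs to $N_{\alpha_2}$. Repeating this
argument for the remaining factors proves the observation.

The finite modifications of any point are dense in $L_{\vec B}$. By the
observation, $Y$ is therefore nonmeager in each nonempty open set.

Let $\cU_n$ ($n\in\N$) be countable covers of $Y$ by Borel subsets of
$L_{\vec B}$, and let $\{O_n:n\in\N\}$ be a base of nonempty open sets.
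Choose $U_{2n}\in\cU_{2n}$ with $U_{2n}\cap O_n$ nonmeager. The Borel set
$\bigcup_nU_{2n}$ is then comeager. Apply the observation to its complement,
and obtain $\beta$. Every point of $Y$ that is still uncovered comes from a
tuple \eqref{tuple} with some $\alpha_l<\beta$.

Fix $l$, an ordinal $\alpha_l<\beta$ outside $E$, and a finite modification of
$B_lx_{\alpha_l}$ as the $l$th entry. The corresponding points of $Y$ form a
copy of $Y(\vec B',E\cup\{\alpha_l\})$, where $\vec B'$ is $\vec B$ without
$B_l$. These countably many copies contain all the uncovered points, and each
satisfies $\sone(\B,\B)$ by the induction hypothesis. Divide the covers
$\cU_{2n+1}$ into infinitely many infinite subsequences, and use one
subsequence to cover each copy.
\end{proof}

The group $G^k$ is the union of the images of the sets $Y(\vec B,\emptyset)$
under the maps $(y_1,\dots,y_r)\mapsto t+y_1+\dots+y_r$, with $t$ finitely
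supported. There are countably many such images. The property $\sone(\B,\B)$ is
preserved by continuous images and countable unions, so $G^k$ has it.
\end{proof}

The theorem is sharp with respect to both diagrams. Recall that
$\ufin(\cO,\Omega)$ denotes the Scheepers property \cite{coc2}.

\begin{cor}
Assume CH, and let $\mathsf P$ be a property in the open or the Borel Scheepers
Diagram. Every separable metrizable group satisfying $\mathsf P$ has an
$o$-bounded square if and only if $\mathsf P$ implies $\ufin(\cO,\Omega)$.
\end{cor}

\begin{proof}
A group with the Scheepers property is Scheepers-bounded, so all its finite
powers are $o$-bounded \cite{coc11}. By inspection of the diagrams
\cite{coc2,CBC}, each property in them either implies $\ufin(\cO,\Omega)$ or
follows from $\sone(\B,\B)$. In the second case, Theorem~\ref{rothberger} with
$k=1$ gives a group satisfying $\mathsf P$ whose square is not $o$-bounded.
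\end{proof}

\end{document}
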